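# Independent subspace analysis in polynomial time, even with heavy tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Independent subspace analysis (ISA) asks us to recover independent, irreducible random vectors from an unknown linear mixture of them. Goyal, Vempala and Xiao asked for an efficient algorithm. We give two. For blocks of bounded dimension, the first runs in polynomial time whenever the blocks are bounded away from Gaussian and reducible laws and have a bounded moment of some positive order. The second allows blocks of any dimension and assumes no moments. Its cost is polynomial in the dimension, the condition number, a tail quantile, and the inverse of an irreducibility margin measured by characteristic functions. With one-dimensional blocks, these results give polynomial-time independent component analysis for sources with infinite mean and a general mixing matrix. This case was left open by Anderson, Goyal, Nandi and Rademacher.

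## 1. Introduction

### 1.1 The problem

We observe independent copies of
$$X=AS=\sum_{b=0}^m A_bS_b\in\mathbb R^d .$$
The matrix $A=[A_0,\dots,A_m]$ is unknown and invertible, with $\|A\|\le1$ and $\|A^{-1}\|\le\kappa$. The blocks $S_b\in\mathbb R^{k_b}$ are independent. The block $S_0$ is Gaussian and may be absent. The other blocks are non-Gaussian and irreducible.

A random vector is *reducible* if some invertible linear image of it consists of two independent nonempty subvectors. Gaussian laws include degenerate ones. The number of blocks, their dimensions and their laws are unknown. Independent component analysis (ICA) is the case $k_1=\dots=k_m=1$.

Let $\Theta_b$ be the projection defined by $\Theta_bAs=A_bs_b$. An algorithm *solves ISA to accuracy $\varepsilon$* if, with probability at least $1-\varepsilon$, it returns $\Theta_0,\dots,\Theta_m$ within $\varepsilon$, up to a permutation of $1,\dots,m$. We use real arithmetic, with elementary functions, random sampling and symmetric eigendecomposition.

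### 1.2 Previous results

**ISA.** The model goes back to Cardoso [2]. Theis and Gutch proved uniqueness under finite covariance [3,4]. Goyal, Vempala and Xiao [5] list an efficient ISA algorithm among their concluding open problems. The closest algorithmic results I know are the following.

- Vempala and Xiao [6] use high moments to split a law into two factors. Their main finite-sample theorem takes one factor to be Gaussian.
- Goyal and Shetty [7] separate the Gaussian subspace from the rest in polynomial time, assuming subgaussian tails and a moment gap in every non-Gaussian direction. They do not decompose the non-Gaussian part.
- The principle of running ICA and then grouping coordinates is proved for special source types [8].
- Joint block diagonalization has error guarantees under algebraic conditions on a supplied family of matrices [9,10]. These results do not construct a suitable family from irreducibility of the sources.

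**ICA.** Frieze, Jerrum and Kannan [11] use fourth moments. Fourier PCA [5] allows a cumulant gap at any fixed order, with the corresponding moments finite. Anderson, Goyal, Nandi and Rademacher [12] ask whether ICA is efficiently solvable "even when no moments exist". They solve it when a moment of order greater than one exists, or when $A$ is orthogonal. In both cases, sources with finite fourth moment need a fourth-cumulant gap. Their theorems do not cover a general mixture of Cauchy sources.

### 1.3 New results

Fix $k\ge1$, $p\in(0,1]$ and $B,\Delta>0$. Let $\mathcal F=\mathcal F(k,p,B,\Delta)$ consist of the laws of vectors $Z$ of dimension at most $k$ such that $\mathbb E|Z|^p\le B$ and the Prokhorov distance to every Gaussian or reducible law is at least $\Delta$.

**Theorem A.** *For each class $\mathcal F$ there is an algorithm with time and sample complexity $\mathrm{poly}(d,\kappa,1/\varepsilon)$ that solves ISA to accuracy $\varepsilon$ whenever $S_0$ is standard Gaussian and $S_1,\dots,S_m$ have laws in $\mathcal F$.*

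Every irreducible non-Gaussian law with a finite moment of some positive order belongs to such a class (Section 3). To my knowledge, Theorem A is new even for bounded two-dimensional blocks. For $k=1$, it lowers the moment order in [12] from above one to any positive number and removes the cumulant condition.

For unbounded block dimensions we use a weighted $L^2$ distance. Write $\varphi_Y$ for the characteristic function of $Y$. Let $W$ be the uniform law on the ball of radius $1/4$ in $\mathbb R^d$, and define
$$\operatorname{dep}(Y,Y')^2=\iint|\varphi_{(Y,Y')}(s,t)-\varphi_Y(s)\varphi_{Y'}(t)|^2\,W(ds)W(dt).$$
Call a $d\times k_b$ matrix *admissible* if it is nonzero and its nonzero singular values lie in $[1/\kappa,1]$. Let $S'$ be an independent copy of $S$, and let $\gamma\in(0,1]$.

- **(C1) Scale.** $|1-\varphi_S(x)|\le1/4$ for $|x|\le\|A\|$.
- **(C2) Nondegeneracy.** $\mathbb E\min(1,\langle v,S-S'\rangle^2)\ge\gamma$ for every unit vector $v$.
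- **(C3) Irreducibility.** For $b\ge1$, $\operatorname{dep}(MS_b,M'S_b)\ge\gamma$ whenever $M,M'$ are admissible and have complementary row spaces.
- **(C4) Non-Gaussianity.** For $b\ge1$, $\|\varphi_{MS_b}-\varphi_{MZ}\|_{L^2(W)}\ge\gamma$ whenever $Z$ is Gaussian and $M$ is admissible of rank $k_b$.

Condition (C1) can always be arranged by shrinking $X$, which increases $\kappa$. For ICA, (C3) is vacuous.

**Theorem B.** *Assume (C1)–(C4), and let $R\ge1$ satisfy $\mathbb P(|S|>R)\le\gamma/(50d\kappa)^2$. Given $\kappa,\gamma,R$ and $\varepsilon$, ISA can be solved to accuracy $\varepsilon$ with time and sample complexity $(d\kappa R/(\gamma\varepsilon))^{O(1)}$. The exponent is absolute, the block dimensions are arbitrary, and no moment is assumed finite.*

### 1.4 The idea

Hušková, Neumeyer, Niebuhr and Selk [1] test whether time-series innovations are independent of the past. They compare the joint empirical characteristic function with the product of its marginals in weighted $L^2$. Because $e^{itx}$ is bounded and smooth, estimated residuals can replace the unobserved innovations under weak assumptions.

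We apply this comparison to estimated components of $X$ and use a failure of factorization to improve them. For this we need derivatives, which heavy tails destroy. Smoothing the *logarithm* of the characteristic function restores derivatives and preserves independence exactly.

Characteristic-function distances have been used as ICA contrasts [13,14]. Derivatives of the logarithm appear in [15,5]. The two ways of finding directions in Section 4 parallel FindBasis and ExtendBasis in [6]. Section 5 uses the approximate commutant of [9], and Lemma 1 uses Blackwell's approachability argument [16].

## 2. Smoothing and whitening without moments

Assume (C1) and (C2). Write $\varphi_b=\varphi_{S_b}$, $f=-\log\varphi_X$ and $f_b=-\log\varphi_b$, with principal logarithms. By continuity,
$$f(u)=\sum_b f_b(A_b^Tu)\qquad(|u|\le1).$$

Fix $0<\sigma\le1/4$. Let $\xi$ have independent coordinates with density proportional to $(1-d\,x^2/\sigma^2)_+^{10}$, so that $|\xi|\le\sigma$. For $|u|\le1/2$ and $|x|\le\|A\|/2$, put
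$$F(u)=\mathbb Ef(u+\xi),\qquad F_b(x)=\mathbb Ef_b(x+A_b^T\xi).$$
The logarithm is $4/3$-Lipschitz on the disc $|z-1|\le1/4$. Hence
$$F(u)=\sum_bF_b(A_b^Tu),\qquad |F-f|,\ |F_b-f_b|\le\omega:=2\,\mathbb E\min(2,\sigma|S|).\tag{1}$$
Also $F_b(-x)=\overline{F_b(x)}$, and $F_0$ is a quadratic polynomial.

**Estimation.** Let $q$ be the density of $\xi$. For bounded $g$ and a multi-index $\mathbf j$ of order at most four,
$$\partial^{\mathbf j}\,\mathbb Eg(u+\xi)=\mathbb E[g(u+\xi)h_{\mathbf j}(\xi)],\qquad h_{\mathbf j}=(-1)^{|\mathbf j|}\partial^{\mathbf j}q/q,\tag{2}$$
and $\mathbb Eh_{\mathbf j}^2=O((d/\sigma^2)^{|\mathbf j|})$. Thus the first four derivatives of $F$ are polynomially bounded. Each $F_b$ is also $C^4$, because $A_b^T$ is onto.

At any given frequency, the empirical characteristic function of $n$ samples has mean squared error at most $1/n$. Before taking its logarithm or dividing by it, we project it onto the disc $|z-1|\le1/4$.

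By (2), Monte Carlo averaging and Chebyshev's inequality, derivatives of $F$ can be estimated within $\eta$, with failure probability $\delta$, at cost $\mathrm{poly}(d,1/\sigma,1/\eta,1/\delta)$. The same holds for averages of these derivatives, or their pairwise products, under a samplable law. Every estimate below uses fresh samples. We allot total failure probability $\varepsilon/4$ to the polynomially many estimates.

The first lemma supplies a substitute for the covariance matrix.

**Lemma 1.** *Let $\lambda=\gamma/(112d^2\kappa^2)$ and suppose $\omega\le\lambda/2$. At cost $\mathrm{poly}(d,1/\lambda,1/\sigma,1/\delta)$ we can find, with probability $1-\delta$, a samplable symmetric law $\pi$ on $\{|u|\le1/2\}$ such that the real matrix $C=\int\nabla^2F\,d\pi$ satisfies $C\succeq(\lambda/4)I$.*

*Proof.* Let $z$ be uniform in the unit ball. Independently, let $\tau\in[0,1]$ have density proportional to $\tau(1-\tau^d)$.

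For a $C^2$ function $g$, the divergence theorem shows that its mean on the sphere of radius $t$ has derivative $(t/d)\,\mathbb E\operatorname{tr}\nabla^2g(tz)$. Integrating against $\mathbb P(|z|>t)=1-t^d$ gives
$$\mathbb Eg(z)-g(0)=\frac{\mathbb E\operatorname{tr}\nabla^2g(\tau z)}{2(d+2)}.$$
For $D\succeq0$ of trace one, let $\pi_D$ be the law of $\tau D^{1/2}z/2$, and let $C_D=\int\nabla^2F\,d\pi_D$. This matrix is real by symmetry, and
$$\langle D,C_D\rangle=8(d+2)\big(\mathbb E\operatorname{Re}F(D^{1/2}z/2)-F(0)\big).\tag{3}$$

Given the other coordinates, $z_1$ is uniform on an interval $[-V,V]$, where $V\le1$ and $\mathbb EV^2=3/(d+2)\ge1/d$. Since $1-\sin x/x\ge\min(1,x^2)/7$,
$$\mathbb E(1-\cos\langle z,y\rangle)\ge\min(1,|y|^2)/(7d).$$
We also have $\operatorname{Re}f(u)\ge\frac12(1-|\varphi_X(u)|^2)=\frac12\mathbb E(1-\cos\langle u,A(S-S')\rangle)$. The largest eigenvalue of $D$ is at least $1/d$, so (C2) yields
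$$\mathbb E\operatorname{Re}f(D^{1/2}z/2)\ge\frac1{14d}\cdot\frac{\gamma}{4d\kappa^2}=2\lambda .$$
By (1) and (3), $\langle D,C_D\rangle\ge\lambda$ for every such $D$.

Write $G^-\succeq0$ for the negative part of a symmetric matrix $G$. Start with $G_0=0$. At step $j$, take $D_j=G_{j-1}^-/\operatorname{tr}G_{j-1}^-$, or $I/d$ if the negative part is zero. Compute a real symmetric estimate $\hat C_j$ within $\lambda/8$ of $C_{D_j}$, and set
$$G_j=G_{j-1}+\hat C_j-\tfrac\lambda2I .$$
The increment has nonnegative inner product with $G_{j-1}^-$, and its Frobenius norm has a polynomial bound $L_0$. Since $\|G^-\|_F$ is the distance from $G$ to the positive semidefinite cone,
$$\|G_j^-\|_F^2\le\|-G_{j-1}^-+\hat C_j-\tfrac\lambda2I\|_F^2\le\|G_{j-1}^-\|_F^2+L_0^2 .$$
After $n\ge(8L_0/\lambda)^2$ steps, $n^{-1}\sum_j C_{D_j}\succeq(\frac12-\frac18-\frac18)\lambda I$. Take $\pi=n^{-1}\sum_j\pi_{D_j}$. ∎

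Fix $\pi$ and put $K=C^{-1/2}$. Both $K$ and $K^{-1}$ are polynomially bounded, and both can be estimated to any inverse-polynomial accuracy.

By (1), $C=A\operatorname{diag}(C_b)A^T$, where $C_b=\int\nabla^2F_b(A_b^Tu)\,\pi(du)\succ0$. Thus $KA\operatorname{diag}(C_b^{1/2})$ is orthogonal, and the spaces $V_b=\operatorname{ran}(KA_b)$ are mutually orthogonal. Let $P_b$ be their orthogonal projectors. Since $\Theta_b=K^{-1}P_bK$, it suffices to find the $P_b$.

Define
$$H(u)=K\nabla^2F(u)K,\qquad T(u)[x,y,z]=\nabla^3F(u)[Kx,Ky,Kz].$$
Write $T(u)[x]$ for the matrix $T(u)[x,\cdot,\cdot]$. Then
$$\int H\,d\pi=I,\qquad T(u)[x,y,z]=\sum_{b\ge1}T(u)[P_bx,P_by,P_bz].\tag{4}$$

For an orthogonal projector $Q$, the orthogonal projector onto $K\operatorname{ran}Q$ is
$$\Pi_Q=KQ(QK^2Q+I-Q)^{-1}QK.$$
This formula shows that $\Pi_Q$ is Lipschitz in $(K,Q)$, with a polynomial constant. Call $Q$ *compatible* if it commutes with every $P_b$.

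**Lemma 2.** *For compatible $Q$, the row space $U_b(Q)$ of $\Pi_QA_b$ has dimension $\operatorname{rank}(QP_b)$, and $\mathbb R^{k_b}=U_b(Q)\oplus U_b(I-Q)$. The nonzero singular values of $\Pi_QA_b$ lie in $[1/\kappa,1]$.*

*Proof.* The map $A^TK$ sends $V_b$ isomorphically onto the $b$th coordinate block. It sends $\operatorname{ran}(QP_b)$ onto $U_b(Q)$, which proves the first two claims. Pad $x\in U_b(Q)$ with zeros. Then $A^{-T}x$ lies in $K\operatorname{ran}Q$, has norm at most $\kappa|x|$, and is mapped to $x$ by $A_b^T\Pi_Q$. Finally, $\|\Pi_QA_b\|\le1$. ∎

## 3. A compactness lemma

The class $\mathcal F$ is tight and weakly closed, so it is weakly compact. We use the following observation.

> $(*)$ Let $G,Y\subseteq\mathbb R^j$ be nonzero subspaces whose dimensions sum to $j$. If the orthogonal projections of $Z$ onto $G$ and $Y$ are independent, then $Z$ is reducible.

If $G\cap Y=0$, this is the definition. Otherwise some nonzero linear functional of $Z$ is independent of itself. It is therefore constant and splits off.

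By $(*)$ and compactness of Grassmannians, the reducible laws form a weakly closed set. So do the Gaussian laws. This proves the claim after Theorem A. It also shows that no law in $\mathcal F$ has a constant one-dimensional projection.

**Lemma 3.** *There is an integer $N=N(\mathcal F)$ with the following properties. Let $\varphi$ be the characteristic function of a law in $\mathcal F$ on $\mathbb R^j=G\oplus Y$, where $G\ne0$.*

*(i) If $Y\ne0$, some $x\in G$ and $y\in Y$ of norm at most $N$ satisfy $|\varphi(x+y)-\varphi(x)\varphi(y)|\ge1/N$.*

*(ii) For every $0<r\le1/N$, at least one of the following holds.*

- *(a) For every real quadratic form $q$, some $x\in G$ with $|x|\le r$ satisfies $\big|\log|\varphi(x)|+q(x)\big|>r^N$.*
- *(b) Some $x\in G$ and $y\in Y$ with $|x|\le r$ and $|y|\le N$ satisfy $|\varphi(x+y)-\varphi(x)\varphi(y)|>r^N$.*

*Proof.* Both assertions become weaker as $N$ grows. Suppose one fails for every $N=n$. Pass to a subsequence along which the dimensions are fixed, the laws converge in $\mathcal F$, and orthonormal bases of $G_n$ and $Y_n$ converge. Let $(Z_n,Z_n^\circ)\Rightarrow(Z,Z^\circ)$ be the inner products of the random vectors with these two bases.

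If (i) fails, then $Z$ and $Z^\circ$ are independent, contradicting $(*)$.

Suppose (ii) fails at radii $r_n\le1/n$. Fix a unit vector $e$, and put $\zeta_n=\langle e,Z_n\rangle\Rightarrow\zeta$. We show that $\zeta$ is Gaussian and independent of $Z^\circ$. Since $e$ is arbitrary, the same then holds for $Z$. The limit law is therefore Gaussian if $Y_n=0$, and reducible otherwise. Both are contradictions.

*Gaussianity.* Let $D_n=\zeta_n-\zeta_n'$ and $D=\zeta-\zeta'$, where primes denote independent copies. Failure of (a) gives $a_n\ge0$ such that
$$|\varphi_{D_n}(t)-e^{-a_nt^2/2}|\le2r_n^n\qquad(|t|\le r_n).$$
Here a negative quadratic coefficient can be replaced by zero, because $-\log|\varphi|\ge0$. Tightness gives $\varphi_{D_n}(r_n)\to1$, so $a_nr_n^2\to0$.

Put $t_n=r_n^2$ and $\chi_n(x)=(e^{it_nx}-1)/(it_n)$. For fixed $l$, the function $|\chi_n|^{2l}$ is a trigonometric polynomial. Its frequencies eventually have modulus at most $r_n$, and its coefficients have absolute sum at most $(2/t_n)^{2l}$. Therefore, with $g$ standard normal,
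$$\mathbb E|\chi_n(D_n)|^{2l}=\mathbb E|\chi_n(\sqrt{a_n}\,g)|^{2l}+o(1)=(1+o(1))a_n^l\,\mathbb Eg^{2l}+o(1).\tag{5}$$
Also $\chi_n(D_n)\Rightarrow D$.

If $a_n\to\infty$ along a subsequence, then $|\chi_n(D_n)|^2/a_n$ tends to zero in probability, is bounded in $L^2$, and has mean tending to one. This is impossible. So we may assume $a_n\to a<\infty$.

By (5) and uniform integrability, the symmetric variable $D$ has the moments of $N(0,a)$, so it is Gaussian. Cramér's theorem says that independent summands of a Gaussian are Gaussian. Hence $\zeta$ is Gaussian.

*Independence.* We have $|\chi_n(\zeta_n)|\le|\chi_n(D_n)|+|\zeta_n'|$. Choose $c$ with $\mathbb P(|\zeta_n'|\le c)\ge1/2$ for all $n$. Then
$$\mathbb E|\chi_n(\zeta_n)|^{2l}\le2\,\mathbb E(|\chi_n(D_n)|+c)^{2l}=O_l(1).$$
For fixed $l$ and $y$, and large $n$, failure of (b) gives
$$\big|\mathbb E[\chi_n(\zeta_n)^le^{i\langle y,Z_n^\circ\rangle}]-\mathbb E[\chi_n(\zeta_n)^l]\,\mathbb Ee^{i\langle y,Z_n^\circ\rangle}\big|\le(2/t_n)^lr_n^n\to0 .$$
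Uniform integrability yields $\mathbb E[\zeta^le^{i\langle y,Z^\circ\rangle}]=\mathbb E\zeta^l\,\mathbb Ee^{i\langle y,Z^\circ\rangle}$. Since $\zeta$ is Gaussian, we may sum the exponential series. The joint characteristic function factorizes. ∎

## 4. Proof of Theorem A

Constants and polynomials in this section may depend on $\mathcal F$. The symbol $c$ denotes a positive constant that may change between uses.

### 4.1 Preparation

We have $\mathbb E|S|^p\le d(B+1)$. Thus $\varphi_S$ is $p$-Hölder with constant $2d(B+1)$. Multiplying $X$ by $(8d(B+1))^{-1/p}$ gives (C1) and increases $\kappa$ only polynomially.

By compactness, $\mathbb E\min(1,\langle v,S_b-S_b'\rangle^2)\ge c$ for every block and every unit $v$. If $\zeta$ is symmetric and independent of $\zeta'$, then
$$\mathbb E\min(1,(\zeta+\zeta')^2)\ge\tfrac12\mathbb E\min(1,\zeta^2).$$
Every unit vector in $\mathbb R^d$ has a block of squared norm at least $1/d$. So (C2) holds with $\gamma=c/d$.

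Set $r=1/(4N\kappa d^k)$. Choose an inverse-polynomial $\sigma$ for which $\omega\le\min(\lambda/2,c_0r^N)$, where $c_0$ is a sufficiently small constant. Apply Lemma 1.

Let $\Omega$ be the set of vectors in $\mathbb R^d$ with norm at most $1/4$ and at most $k$ nonzero coordinates. For compatible $Q$ and $b\ge1$,
$$\{x\in U_b(Q):|x|\le r\}\subseteq A_b^T\Pi_Q\,\Omega.\tag{6}$$
To see this, write $A_b^T\Pi_Q=DO^T$, where $O$ has at most $k$ orthonormal columns and $D$ is injective with singular values at least $1/\kappa$. By Cauchy–Binet, some maximal square submatrix of $O$ has determinant of modulus at least $d^{-k/2}$. Its singular values are at most one, so each is at least $d^{-k/2}$. Solving on its coordinates proves (6).

### 4.2 Pieces and cumulants

We maintain a list of *pieces*. These are unit vectors $y_j$, each lying in a single $V_b$ with $b\ge1$, whose Gram matrix is at least $I/2$. The algorithm holds approximations to them. The list starts empty.

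Let $J_b$ be the unknown set of indices of pieces in $V_b$. Let $Q$ project onto the orthogonal complement of all the pieces. Then $Q$ is compatible. Call a block $b\ge1$ *unfinished* if $QP_b\ne0$.

Fix a polynomial bound $L\ge2N\kappa\|K^{-1}\|$. Every $y\in U_b(I-Q)$ with $|y|\le N$ equals $A_b^TK\sum_{j\in J_b}t_jy_j$ for some coefficients $|t_j|\le L$.

For a nonempty index set $J$ of size at most $k$, and $t\in[-L,L]^J$, put
$$\phi_J(u)=\frac{\varphi_X\big(u+K\sum_{j\in J}t_jy_j\big)}{\varphi_X(u)}\qquad(|u|\le1),$$
and let $\phi_\emptyset=1$. Define the cumulants $c_J$ recursively by
$$\phi_J=\sum_{\text{partitions }\mathcal P\text{ of }J}\ \prod_{J'\in\mathcal P}c_{J'}.\tag{7}$$
Independence gives $\phi_J=\prod_b\phi_{J\cap J_b}$. Induction in (7) then proves two facts.

- If $J$ meets two blocks, then $c_J=0$.
- If $J\subseteq J_b$, then $c_J(u)$ depends on $u$ only through $A_b^Tu$.

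Let $\bar c_J(u)=\mathbb Ec_J(u+\xi)$. The cumulants are fixed polynomials in the bounded functions $\phi_{J'}$. Hence $|\bar c_J-c_J|=O(\omega)$, and (2) lets us estimate $\nabla\bar c_J$. By the two facts, the real and imaginary parts of
$$\Gamma(J,t,w)=QK\,\nabla\bar c_J(\Pi_Qw)$$
lie in a single space $\operatorname{ran}(QP_b)$ with $b\ge1$.

**Lemma 4.** *There are an inverse polynomial $\rho_0$ and polynomial-size grids for $w\in\Omega$ and $t$ such that each unfinished block $b$ satisfies one of the following at a grid point.*

- *(a′) $|\operatorname{Re}T(\Pi_Qw)[v,v,v]|\ge\rho_0$ for a unit vector $v\in\operatorname{ran}(QP_b)$.*
- *(b′) The real or imaginary part of $\Gamma(J,t,w)$ has norm at least $\rho_0$, for some $J\subseteq J_b$.*

*Proof.* Apply Lemma 3(ii) to $\varphi_b$, with $G=U_b(Q)$ and $Y=U_b(I-Q)$. By (6), each witness $x$ can be written as $A_b^Ts$, where $s=\Pi_Qw$ and $w\in\Omega$.

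In case (a), take $q(x)=\frac12x^T\nabla^2F_b(0)x$, which is real. By (1),
$$|\operatorname{Re}F_b(x)-F_b(0)-q(x)|\ge r^N/2 .$$
The function $\operatorname{Re}F_b$ is even. Taylor's theorem therefore gives $\tau\in[0,1]$ with $|\operatorname{Re}T(\tau s)[v,v,v]|\ge r^N$, where $v=P_bK^{-1}s\in\operatorname{ran}(QP_b)$. Normalizing $v$ loses at most a factor $\|K^{-1}\|^3$.

In case (b), choose $t$ to represent $y$. Then $|\phi_{J_b}(s)-\phi_{J_b}(0)|>r^N$. By (7), some $J\subseteq J_b$ has $|c_J(s)-c_J(0)|\ge cr^N$. Since $c_0$ is small, a bound of the same form holds for $\bar c_J$. Because $s=KQK^{-1}s$, integration along the segment gives $\tau\in[0,1]$ with
$$|\Gamma(J,t,\tau w)|\ge cr^N/\|K^{-1}\|.$$

In both cases $\tau w\in\Omega$. By (2), the functions involved are $p$-Hölder in $(w,t)$ with polynomial constants. The parameters range over $d^{O(k)}$ sets, each of dimension at most $2k$ and polynomial diameter. Polynomial-size grids therefore preserve half of each bound. ∎

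### 4.3 One round

Set $\rho=\varepsilon\rho_0/(40dk)$. Draw a fresh $g\sim N(0,I_d)$. At each grid point define
$$\Xi(w)=Q\,\operatorname{Re}\big(T(\Pi_Qw)[Qg]\big)\,Q .$$
Using estimates of $\Xi$ and $\Gamma$, form two kinds of *candidates*:

1. the vectors in an orthonormal eigenbasis of each $\Xi(w)$ whose eigenvalues have modulus at least $\rho$;
2. the real and imaginary parts of each $\Gamma(J,t,w)$ that have norm at least $\rho$, normalized to unit length.

Greedily choose a maximal set of candidates whose pairwise inner products have modulus at most $1/(4d)$. Append it to the list. We show that this adds a piece to every unfinished block.

*Large eigenvalues.* By (4), $\Xi(w)$ is block diagonal, and its $b$th block is linear in $P_bg$. In case (a′), $v^T\Xi(w)v$ is centered normal with standard deviation at least $\rho_0$. So, outside an event of probability $\varepsilon/(20k)$, every block satisfying (a′) contributes an eigenvalue of modulus at least $2\rho$.

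*Separation.* Choose a polynomial $G_*$ with $\mathbb P(|g|>G_*)\le\varepsilon/(8k)$. Condition on the direction of $P_bg$ and on the other blocks of $g$. Each eigenvalue of block $b$ is then $\ell|P_bg|$ for a fixed $\ell$, and $|P_bg|$ has a chi density, bounded by one.

If $|g|\le G_*$ and this eigenvalue has modulus at least $\rho/2$, then $|\ell|\ge\rho/(2G_*)$. For such $\ell$, the probability of falling within $\zeta$ of a given eigenvalue of another block is at most $4\zeta G_*/\rho$.

A union bound gives an inverse polynomial $\zeta\le\rho$ with the following property. With probability at least $1-\varepsilon/(4k)$, at every grid point, every eigenvalue of modulus at least $\rho/2$ is at distance at least $\zeta$ from the spectra of the other blocks.

*Accuracy of candidates.* Suppose $\Xi$ and $\Gamma$ are estimated within $\eta'\ll\zeta$. A candidate of the first kind has a component of norm at most $3\eta'/\zeta$ outside the exact spectral window of radius $\zeta/3$ around its eigenvalue. That window belongs to one block. A candidate of the second kind is within $2\eta'/\rho$ of its exact normalized version.

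Thus every candidate is within $O(\eta'/\zeta)$ of a unit vector in a single $\operatorname{ran}(QP_b)$ with $b\ge1$. By Lemma 4, Weyl's inequality and separation, every unfinished block has a candidate.

*Selection.* Make the candidate error at most $1/(16d)$. Candidates from different blocks then never conflict, so maximality gives a new piece in each unfinished block.

The exact new pieces have pairwise inner products of modulus at most $3/(8d)$. By diagonal dominance there are at most $d$ of them, and their Gram matrix is at least $I/2$. They are orthogonal to the old pieces. The invariant is preserved.

*Propagation of errors.* If the old pieces and the auxiliary estimates have error $\eta$, Hölder continuity gives $\eta'\le\mathrm{poly}\cdot\eta^p$. The thresholds and grids do not depend on $\eta$. There are at most $k$ rounds, so inverse-polynomial estimation accuracy gives any required inverse-polynomial final accuracy.

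After $k$ rounds all blocks are finished, and $Q=P_0$.

### 4.4 Grouping

The pieces indexed by $J_b$ now form a basis of $V_b$. Consider a nontrivial partition $J_b=J'\sqcup J''$. Lemma 3(i) gives $t\in[-L,L]^{J_b}$ with
$$|\phi_{J_b}(0)-\phi_{J'}(0)\phi_{J''}(0)|\ge1/N .$$
By (7), this difference is the sum over partitions having a part that meets both $J'$ and $J''$. Hence some such part $J$ has $|c_J(0)|\ge2c_1$, where $c_1>0$ is a constant. On a sufficiently fine polynomial-size grid, the bound $c_1$ remains.

Join all indices in $J$ whenever the estimate of $|c_J(0)|$ exceeds $c_1/2$ at some grid point. Different blocks are never joined, since their mixed cumulants vanish. Every nontrivial partition of a block is crossed. The connected components are therefore exactly the sets $J_b$, and their spans give the $P_b$. The total failure probability is below $\varepsilon$. ∎

## 5. Proof of Theorem B

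Grids are too large when the blocks are large. Instead, we build a weight measure adaptively: whenever a proposed splitting fails a test, we add the frequencies used by that test.

Take $\sigma=\lambda/(8R)$. Then $\omega\le2\sigma R+4\mathbb P(|S|>R)\le\lambda/2$, so Lemma 1 applies.

### 5.1 Two tests

Write $T_i(u)=T(u)[e_i]$, and let $[\cdot,\cdot]$ denote the commutator. For a finite measure $\nu$ on $\{|u|\le1/2\}$, define positive semidefinite operators $M_\nu$ on $\mathbb R^d$ and $L_\nu$ on real symmetric matrices by
$$x^TM_\nu x=\int\sum_i|T_ix|^2\,d\nu,\qquad \langle Y,L_\nu Y\rangle=\int\sum_i\|[T_i,Y]\|_F^2\,d\nu .$$
These sums do not depend on the orthonormal basis $(e_i)$. By (4), $M_\nu$ is block diagonal, $M_\nu P_0=0$, and $L_\nu P_b=0$ for every $b$.

Draw independently $w,w'\sim W$, $u\sim\pi$, and $a,a',\tau$ uniform on $[0,1]$. For an orthogonal projector $Q$, put
$$s=\Pi_Qw,\qquad t=\Pi_{I-Q}w',\qquad v=as+a't .$$
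Let $\nu_Q$ be the equal mixture of the laws of $\tau v$ and $\tau u$. Our test statistics are
$$\alpha(Q)=\operatorname{tr}(QM_{\nu_Q}),\qquad \beta(Q)=\langle Q,L_{\nu_Q}Q\rangle .$$
By Section 2, these operators and statistics can be estimated efficiently. They are Lipschitz in $Q$ with polynomial constants.

**Lemma 5.** *There is an inverse polynomial $\mu$ such that, for compatible $Q$ and $b\ge1$:*

- *if $QP_b\notin\{0,P_b\}$, then $\beta(Q)\ge\mu$;*
- *if $QP_b\ne0$, then $\alpha(Q)\ge\mu$.*

*Proof.* Since $\int H\,d\pi=I$,
$$H(v)-I=\int_0^1T(\tau v)[K^{-1}v]\,d\tau-\mathbb E_u\int_0^1T(\tau u)[K^{-1}u]\,d\tau .$$
Both $|K^{-1}v|^2$ and $|K^{-1}u|^2$ are at most $\|C\|/4$. For any orthogonal projector $Q'$, Cauchy–Schwarz gives
$$\mathbb E\|Q(H(v)-I)Q'\|_F^2\le\|C\|\int\sum_i\|QT_iQ'\|_F^2\,d\nu_Q.\tag{8}$$

Set $x=A_b^Ts$, $y=A_b^Tt$, $\tilde s=P_bK^{-1}s$ and $\tilde t=P_bK^{-1}t$. Then $\tilde s\in\operatorname{ran}Q$ and $\tilde t\in\ker Q$. Both have squared norm at most $\|C\|$.

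Suppose first that $QP_b\notin\{0,P_b\}$. We have
$$F_b(x+y)-F_b(x)-F_b(y)+F_b(0)=\int_0^1\!\!\int_0^1\tilde s^TH(v)\tilde t\,da\,da'.$$
By Lemma 2, (C3) applies to $\Pi_QA_b$ and $\Pi_{I-Q}A_b$. The map $z\mapsto e^{-z}$ is 1-Lipschitz on $\operatorname{Re}z\ge0$. Hence
$$\gamma\le\big(\mathbb E|\varphi_b(x+y)-\varphi_b(x)\varphi_b(y)|^2\big)^{1/2}\le4\omega+\|C\|\big(\mathbb E\|QH(v)(I-Q)\|_F^2\big)^{1/2}.$$
Since $4\omega\le\gamma/2$, inequality (8) with $Q'=I-Q$ bounds both $\alpha(Q)$ and $\beta(Q)$ below by $\gamma^2/(4\|C\|^3)$.

Now suppose $QP_b=P_b$. Then $y=0$ and $|\tilde s|^2=x^TC_bx$. Therefore
$$F_b(x)-F_b(0)-x^T\nabla F_b(0)-\tfrac12x^TC_bx=\int_0^1(1-a)\,\tilde s^T(H(v)-I)\tilde s\,da .$$
The vector $\nabla F_b(0)$ is purely imaginary. So $\exp(-x^T\nabla F_b(0)-\frac12x^TC_bx)$ is a Gaussian characteristic function, and (C4) gives
$$\gamma\le2\omega+\|C\|\big(\mathbb E\|Q(H(v)-I)\|_F^2\big)^{1/2}.$$
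Inequality (8) with $Q'=I$ gives the same lower bound for $\alpha(Q)$. ∎

### 5.2 Conventions for the search

Choose a polynomially bounded integer $\Lambda\ge\max(10^7d^4,1/\mu,1/\varepsilon)$ that also bounds $\|M_{\nu_Q}\|$ and $\|L_{\nu_Q}\|$ for every $Q$.

To *cut* an operator of dimension $n\le d^2$ at level $\theta$, we estimate it and choose a point of $[\theta,2\theta]$ at distance at least $\theta/(2n+2)$ from the estimated spectrum. We then take the spectral projector below that point.

We use the Davis–Kahan theorem in the following form. Suppose a run of consecutive eigenvalues is separated from the others by a gap $g$. A symmetric perturbation of Frobenius norm $\eta\le g/4$ changes its spectral projector by $O(\eta/g)$.

Each computed projector $Q$ below thus has an exact counterpart $Q^*$, to any desired inverse-polynomial accuracy. We choose the accuracy so that each estimated test statistic is within $\mu/4$ of its true values at both $Q$ and $Q^*$. Errors do not accumulate between rounds, because (4) holds exactly at every frequency, however that frequency was chosen.

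Progress is measured by a determinant. If $G\succ0$, $D\succeq0$ and $\langle x,Dx\rangle\ge\langle x,Gx\rangle$ for some $x\ne0$, then
$$\det(G+D)\ge2\det G.\tag{9}$$
Indeed, $G^{-1/2}DG^{-1/2}$ has an eigenvalue at least one.

### 5.3 Finding the Gaussian subspace

Start with $\nu=0$ and set $\theta_1=\Lambda^{-2}$. Repeat the following steps.

1. Cut $M_\nu$ at level $\theta_1$ to obtain $Q$.
2. If the estimate of $\alpha(Q)$ is below $\mu/2$, stop. Otherwise replace $\nu$ by $\nu+\nu_Q$.

The projector $Q^*$ is compatible and satisfies $Q^*\succeq P_0$. On stopping, Lemma 5 forces $Q^*=P_0$. Consequently
$$M_\nu\succeq\theta_1(I-P_0).\tag{10}$$

In a round that does not stop,
$$\operatorname{tr}(QM_{\nu_Q})\ge\mu/4\ge4d\theta_1\ge\operatorname{tr}\big(Q(\theta_1I+M_\nu)\big).$$
By (9), $\det(\theta_1I+M_\nu)$ at least doubles. After $\Lambda$ such rounds we would have $2^\Lambda\le(1+\Lambda^4)^d$, which is false. So this stage stops within $\Lambda$ rounds.

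### 5.4 Finding the other blocks

Keep the measure $\nu$. Inequality (10) persists as $\nu$ grows.

For each $b\le b'$, the symmetric matrices supported in block positions $(b,b')$ and $(b',b)$ form an invariant subspace of $L_\nu$. Let $Y$ lie in this subspace with $b<b'$, so that $b'\ge1$.

Choose the basis $(e_i)$ adapted to the blocks. For $e_i\in V_{b'}$, we have $T_i=P_{b'}T_iP_{b'}$. For the other basis vectors, $T_iP_{b'}=0$. Keeping only the former terms and using (10),
$$\langle Y,L_\nu Y\rangle\ge2\int\sum_i\|T_iP_{b'}YP_b\|_F^2\,d\nu\ge\theta_1\|Y\|_F^2.$$
Thus every eigenvector of $L_\nu$ with eigenvalue below $\theta_1$ is exactly block diagonal.

Set $\theta_2=\Lambda^{-15}$ and $\zeta=\Lambda^{-4}$. Repeat the following steps.

1. Cut $L_\nu$ at level $\theta_2$. Apply the resulting projector to a fresh standard Gaussian element of the space of symmetric matrices. Call the result $Y$.
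2. Divide the sorted spectrum of $Y$ into clusters at all gaps larger than $\zeta/2$.
3. Discard the cluster projectors that lie in $V_0$, using the estimate of $P_0$.
4. If every remaining projector $Q$ has estimated $\beta(Q)<\mu/2$, return them. Otherwise add $\nu_Q$ to $\nu$ for one failing $Q$.

The exact counterpart $Y^*$ is block diagonal. Each $P_b$ lies in the kernel of $L_\nu$, so
$$Y^*=Y'+\sum_{b:\,k_b>0} g_bP_b/\sqrt{k_b},$$
where the $g_b$ are independent standard normal variables, independent of $Y'$.

By Markov's inequality and the bound on the normal density, the following two statements hold except with probability $d^2\Lambda^{-4}+d^{5/2}\zeta\le\Lambda^{-3}$:

- $\|Y^*\|_F\le\Lambda^2$;
- eigenvalues from different blocks differ by at least $\zeta$.

Make $\|Y-Y^*\|\le\zeta/8$. Consecutive eigenvalues of $Y^*$ within a cluster then differ by less than $\zeta$, while distinct clusters are separated by at least $\zeta/4$. Each exact cluster projector $Q^*$ therefore lies in a single block, and step 3 is unambiguous.

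If the algorithm stops, Lemma 5 shows that each remaining $Q^*$ is a whole $P_b$. The output is then correct.

It remains to bound the number of rounds. In an eigenbasis of $Y^*$, the separation of clusters gives
$$\|[T_i,Q^*]\|_F\le(4/\zeta)\|[T_i,Y^*]\|_F.$$
Hence
$$\langle Q^*,L_\nu Q^*\rangle\le16\zeta^{-2}\cdot2\theta_2\Lambda^4=32\Lambda^{-3}.$$
For a failing $Q$, computed accurately enough,
$$\langle Q,L_{\nu_Q}Q\rangle\ge\mu/4\ge33\Lambda^{-3}\ge\langle Q,(\theta_2I+L_\nu)Q\rangle.$$
By (9), $\det(\theta_2I+L_\nu)$ at least doubles. After $\Lambda$ such rounds, $\nu$ would have mass at most $2\Lambda$. This would give $2^\Lambda\le(1+2\Lambda^{17})^{d^2}$, which is false.

So this stage also stops within $\Lambda$ rounds. The total failure probability is at most $\varepsilon/4+\Lambda^{-2}<\varepsilon$. All accuracies used are inverse polynomial, with absolute exponents. ∎

## 6. An example and the limits of the results

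**Cauchy blocks of arbitrary dimension.** Let $k_0=0$ and $\varphi_b(x)=e^{-|x|}$, and scale so that $\|A\|\le1/(4\sqrt d)$. Then (C1) holds. Every unit projection of $S-S'$ is Cauchy with scale at least two, so (C2) holds with a constant.

For (C3), put $x=M^Tw$ and $y=M'^Tw'$. With probability bounded below by an absolute constant, $\langle x,y\rangle\le0$ and $|x|,|y|\ge c/(\kappa\sqrt d)$. On this event $|x|+|y|-|x+y|\ge\frac12\min(|x|,|y|)$. This gives a margin of order $1/(\kappa\sqrt d)$.

For (C4), put $\theta=1-1/(2d)$. Every Gaussian satisfies $|\varphi(x)|=|\varphi(\theta x)|^{1/\theta^2}$. The Cauchy law violates this identity by at least $c|x|/d$ for $|x|\le1/4$. The law of $\theta w$ is at most $2W$, and $z\mapsto z^{1/\theta^2}$ is 4-Lipschitz on $[0,1]$. The triangle inequality gives a margin of order $1/(\kappa d^{3/2})$.

Each coordinate of $S$ is Cauchy, so $R$ is polynomial. Theorem B therefore recovers these blocks in time $\mathrm{poly}(d,\kappa,1/\varepsilon)$, whatever their dimensions.

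**Limits.** The exponent in Theorem A depends on $\mathcal F$ and comes from compactness, so it is not explicit. Some dependence on the class is unavoidable for statistical-query algorithms. For suitable laws matching $l$ Gaussian moments, finding even one hidden non-Gaussian direction has statistical-query complexity $d^{\Omega(l)}$ [17].

Theorem B requires dependence and non-Gaussianity to be visible at the frequencies weighted by $W$. Theorem A has no such requirement, but it needs bounded block dimension. I have not optimized the polynomials in either theorem.

## References

1. M. Hušková, N. Neumeyer, T. Niebuhr, L. Selk. Specification testing in nonparametric AR-ARCH models. arXiv preprint, October 2016.
2. J.-F. Cardoso. Multidimensional independent component analysis. ICASSP 1998.
3. F. Theis. Towards a general independent subspace analysis. NIPS 2006.
4. H. Gutch, F. Theis. Uniqueness of linear factorizations into independent subspaces. *J. Multivariate Anal.*, 2012.
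5. N. Goyal, S. Vempala, Y. Xiao. Fourier PCA and robust tensor decomposition. STOC 2014; full version arXiv:1306.5825.
6. S. Vempala, Y. Xiao. Structure from local optima: factoring distributions and learning subspace juntas. arXiv:1108.3329.
7. N. Goyal, A. Shetty. Non-Gaussian component analysis using entropy methods. arXiv:1807.04936.
8. Z. Szabó, B. Póczos, A. Lőrincz. Separation theorem for independent subspace analysis and its consequences. *Pattern Recognition*, 2012.
9. T. Maehara, K. Murota. Algorithm for error-controlled simultaneous block-diagonalization of matrices. *SIAM J. Matrix Anal. Appl.*, 2011.
10. Y. Cai, P. Li. Identification of matrix joint block diagonalization. arXiv:2011.01111.
11. A. Frieze, M. Jerrum, R. Kannan. Learning linear transformations. FOCS 1996.
12. J. Anderson, N. Goyal, A. Nandi, L. Rademacher. Heavy-tailed independent component analysis. FOCS 2015; arXiv:1509.00727.
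13. J. Eriksson, V. Koivunen. Characteristic-function-based independent component analysis. *Signal Processing*, 2003.
14. A. Chen, P. Bickel. Consistent independent component analysis and prewhitening. *IEEE Trans. Signal Process.*, 2005.
15. A. Yeredor. Blind source separation via the second characteristic function. *Signal Processing*, 2000.
16. D. Blackwell. An analog of the minimax theorem for vector payoffs. *Pacific J. Math.*, 1956.
17. I. Diakonikolas, D. Kane, A. Stewart. Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. FOCS 2017.
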